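# One Grönwall estimate for the scaling limit and large deviations of globally modified Navier–Stokes equations with transport noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Luo proved well-posedness, a scaling limit and a large deviation principle for the 3D globally modified Navier–Stokes equations with transport noise. We give a short proof of all three results. Well-posedness follows from Banach's fixed point theorem. The other two results follow from one deterministic inequality, proved by applying Grönwall's lemma to finitely many Fourier modes. A separate final section treats the parameters that the original large deviation proof does not reach.

## 1. Introduction

### Setting

Let $H$ be the space of real, mean-zero, divergence-free $L^2$ vector fields on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with norm $\|\cdot\|$. Let $\Pi$ be the Leray projection, and let $H^s$ have norm $\|u\|_s=\|(-\Delta)^{s/2}u\|$.

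For each pair $\pm k\in\mathbb Z^3\setminus\{0\}$, choose an orthonormal basis $q_{k,1},q_{k,2}$ of $k^\perp$. The fields $\sqrt2\,q_{k,i}\cos(2\pi k\cdot\xi)$ and $\sqrt2\,q_{k,i}\sin(2\pi k\cdot\xi)$ form an orthonormal basis $(e_j)$ of $H$. Write $k_j$ for the wave vector of $e_j$. Let $P_K$ be the projection onto the modes $|k_j|\le K$, and let $Q_K=1-P_K$.

Fix $T,N,\nu,L>0$, $\Lambda\in[1,2)$ and $\delta\in[0,\frac14)$, with $\delta>0$ if $\Lambda=1$. Put $a=1-\delta$, so that $\frac34<a<\Lambda$. Define
$$A=(-\Delta)^\Lambda,\qquad b(g,u)=\Pi(g\cdot\nabla u),\qquad B(u)=F_N(\|u\|_a)\,b(u,u),\qquad F_N(s)=\min(1,N/s).$$
Given real coefficients $\theta_k=\theta_{-k}$ with $\sum_k\theta_k^2=1$, set
$$G_j=\sqrt{3\nu}\,\theta_{k_j}\,b(e_j,\cdot),\qquad S=\tfrac12\sum_jG_j^2 .$$
In this real basis, the equation of Liu and Luo [12] is
$$du=\big(-Au-B(u)+Su\big)\,dt+\sum_jG_ju\,d\beta^j,\qquad u(0)=x\in H, \tag{1}$$
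where the $\beta^j$ are independent real Brownian motions.

For the limit theorems, fix $r\in(0,\frac32)$ and take
$$\theta_k=\sqrt{\varepsilon_n}\,|k|^{-r}\mathbf 1_{|k|\le n},\qquad \varepsilon_n=\Big(\sum_{1\le|k|\le n}|k|^{-2r}\Big)^{-1}\asymp n^{2r-3}.$$
We then write $S_n$ for $S$ and $u^{n,x}$ for the solution of (1). With $\kappa=3\nu/5$ and $\bar A=A-\kappa\Delta$, the *skeleton equation* is
$$\partial_tv=-\bar Av-B(v)+b(g,v),\qquad v(0)=x. \tag{2}$$
The *cost* of $g\in L^2(0,T;H^r)$ is
$$c(g)=\frac1{6\nu}\int_0^T\sum_j|k_j|^{2r}\langle g,e_j\rangle^2\,dt .$$
This is the quantity $\frac12\int\|g\|_{H^r}^2$ of [12], with $H^r$ normed as the Cameron–Martin space of the noise $\sqrt{3\nu}\sum_j|k_j|^{-r}e_j\beta^j$.

As in [12], a *solution* has paths in $L^\infty(0,T;H)\cap L^2(0,T;H^\Lambda)$ and satisfies the time-integrated equation against smooth divergence-free fields. Solutions of (1) are progressively measurable on the given stochastic basis. For $\gamma\in(0,\frac12)$, let
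$$\mathcal X=L^2(0,T;H^a)\cap C([0,T];H^{-\gamma}),\qquad 
\mathcal Y=\Big\{u\in\mathcal X:\ \sup_t\|u\|\le L,\ \int_0^T\|u\|_\Lambda^2\,dt\le L^2\Big\}.$$
The set $\mathcal Y$ is closed in $\mathcal X$. We give the balls $D=\{x\in H:\|x\|\le L\}$ and $\mathcal C_M=\{g:c(g)\le M\}$ their weak topologies, which are compact and metrizable. Finally, put
$$\alpha=\min(\gamma,\Lambda-a),\qquad \sigma=\frac{2\alpha}{3(\alpha+\Lambda+2)} .$$

### Results

**Theorem 1.**

**(a) Well-posedness.** For every $x\in H$, equation (1) has a pathwise unique solution. It satisfies $\|u(t)\|^2+2\int_0^t\|u\|_\Lambda^2\,ds=\|x\|^2$.

**(b) Scaling limit.** For $g=0$, equation (2) has a unique solution $v^{x,0}$, and
$$\sup_{x\in D}\mathbb E\|u^{n,x}-v^{x,0}\|_{\mathcal X}^2\le C\varepsilon_n^{\sigma}.$$
If $x_n\rightharpoonup x$ in $H$, then $\mathbb E\|u^{n,x_n}-v^{x,0}\|_{\mathcal X}^p\to0$ for every $0<p<\infty$.

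**(c) Uniform large deviations.** Let $\Lambda>1$. If $\Lambda+r\ge\frac52$, then (2) has a unique solution $v^{x,g}$ for all $x\in H$ and $g\in L^2(0,T;H^r)$. For any $r\in(0,\frac32)$ for which this solution map is defined, put
$$I_x(u)=\inf\{c(g):v^{x,g}=u\}.$$
Then $\bigcup_{x\in D'}\{I_x\le M\}$ is compact in $\mathcal Y$ for all compact $D'\subset D$ and all $M<\infty$. Moreover, for every bounded continuous $f:\mathcal Y\to\mathbb R$,
$$\sup_{x\in D}\Big|\varepsilon_n\log\mathbb E\,e^{-f(u^{n,x})/\varepsilon_n}+\inf_{\mathcal Y}(f+I_x)\Big|\longrightarrow0. \tag{3}$$
If $x_n\to x$ in $D$, then $u^{n,x_n}$ satisfies the large deviation principle (LDP) in $\mathcal Y$, with speed $\varepsilon_n^{-1}$ and rate function $I_x$.

Parts (a), (b) and (c) contain Theorems 1.2, 1.3 and 1.6 of [12]. Statement (3) is the uniform principle of [2], which is the one used in [12].

The range of $r$ needs a comment. Theorem 1.6 of [12] is stated for $r\in(0,\frac32)$ in terms of the solution map of (2). That map is constructed there, and the theorem proved, only for $\Lambda+r>\frac52$ (see [12, Lemmas 5.5 and 5.6]). I do not know whether solutions of (2) are unique when $\Lambda+r<\frac52$. Part (c) proves the theorem whenever its rate function is defined. The next result needs no uniqueness assumption.

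**Theorem 2.** Let $\Lambda\in(1,2)$, $r\in(0,\frac32)$ and $x\in D$. Equation (2) has a unique solution $v^{x,g}$ whenever $g$ has finitely many Fourier modes. The sequence $u^{n,x}$ satisfies the LDP in $\mathcal Y$ with speed $\varepsilon_n^{-1}$. Its rate function has compact level sets and is the lower semicontinuous envelope $\bar I_x$ of
$$I_x^\circ(u)=\inf\{c(g):\ g=P_mg\text{ for some }m,\ v^{x,g}=u\}.$$

### Previous work

The deterministic model is due to Caraballo, Real and Kloeden [3], and Romito [14] proved uniqueness of its weak solutions. Kinra and Mohan [10] treat a related stochastic model by monotonicity. The scaling of the noise is due to Galeati [7]. The constant $\frac35$ was found by Flandoli and Luo [6], and Luo and Tang [13] studied the rate of convergence of $S_n$. Galeati and Luo [8] proved large deviations in this scaling for transport and 2D Euler equations. For a related problem with additive noise, in which uniqueness for the skeleton equation is an obstacle, see [9].

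The only earlier proof of the three theorems that I know is that of [12]. It runs a tightness, Prokhorov and Skorokhod argument for each theorem, and two more compactness arguments for (2). It also needs fractional time regularity, convergence of stochastic integrals with varying Brownian motions, the Yamada–Watanabe principle, and the corrector theorem of [13].

### What is new

Sections 2–5 prove the three theorems, in the whole range proved in [12], with none of those tools. The main step is Lemma 4, a stability inequality for arbitrary paths in $\mathcal Y$. It gives existence, uniqueness and weak continuity for (2), the scaling limit, and the estimate needed for large deviations. The limit of $S_n$ is also proved directly.

The conclusions are stronger in three ways.

- The rate in (b) holds in the full $\mathcal X$-norm, for $L^2$ data and every $\nu$. Theorem 4.2 of [12] gives a rate only in $L^2(0,T;H^a)$, for $H^1$ data and large $\nu$.
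- The LDP holds in the topology of $\mathcal X$, rather than only that of $C([0,T];H^{-\gamma})$.
- Section 6 treats $\Lambda+r\le\frac52$.

Several ideas are borrowed. Lemma 3(i) is a form of Romito's cut-off estimate. Pathwise comparison with the limit equation appears, in mild form, in [5]. The use of Bessel's inequality for the martingale comes from [7]. Deducing a uniform LDP by comparing the controlled process with the skeleton follows Salins [15].

### Tools

Besides Sobolev embeddings and basic stochastic calculus, we use three general results.

**Energy formula** [11]. Let $y$ be progressive, with paths in $L^2(0,T;H^\Lambda)$ and $y(0)\in H$. Suppose $dy=F\,dt+\sum_jY_j\,d\beta^j$ in $H^{-\Lambda}$, with progressive coefficients satisfying $\int_0^T(\|F\|_{-\Lambda}^2+\sum_j\|Y_j\|^2)\,dt<\infty$ a.s. Then $y\in C([0,T];H)$ a.s., and
$$d\|y\|^2=\Big(2\langle F,y\rangle+\sum_j\|Y_j\|^2\Big)dt+2\sum_j\langle Y_j,y\rangle\,d\beta^j.$$

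**Boué–Dupuis formula** [1]. For a finite-dimensional Brownian motion $\beta$ and a bounded Borel functional $\Psi$,
$$-\log\mathbb E\,e^{-\Psi(\beta)}=\inf_h\mathbb E\Big[\tfrac12\int_0^T|h|^2dt+\Psi\Big(\beta+\int_0^\cdot h\,dt\Big)\Big].$$
The infimum is over square-integrable processes that are progressive for the augmented filtration of $\beta$.

**Laplace principle** [4, Theorem 1.2.3]. On a Polish space, suppose $I$ has compact level sets and $-\varepsilon_n\log\mathbb E e^{-f(X_n)/\varepsilon_n}\to\inf(f+I)$ for all bounded continuous $f$. Then $X_n$ satisfies the LDP with rate function $I$.

Constants $C$ may depend on the fixed parameters and on the cost bound $M$. They never depend on $n$, $K$, $x\in D$ or $g\in\mathcal C_M$. Constants $C_K$ may also depend on $K$.

## 2. Well-posedness by contraction

Since $g$ is divergence-free, $\langle b(g,u),\phi\rangle=-\langle u,g\cdot\nabla\phi\rangle$. This identity defines $b$ for rough fields. It also gives $\langle b(g,w),w\rangle=0$ when $w$ is smooth or when $g,w\in H^1$. We will often use the interpolation inequality
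$$\|y\|_s^2\le\eta\|y\|_\Lambda^2+C_\eta\|y\|^2\qquad(0\le s<\Lambda,\ \eta>0). \tag{4}$$

**Lemma 3.**

(i) $\|B(u)-B(v)\|_{-1}\le C\|u-v\|_a$ for all $u,v\in H^a$.

(ii) If $0\le2\gamma\le\Lambda+r-\frac52$, then $\|b(g,u)\|_{-\Lambda}\le C\|g\|_r\|u\|_{-\gamma}$.

*Proof.* (i) Since $H^a\subset L^4$, we have $\|b(u,v)\|_{-1}\le C\|u\|_a\|v\|_a$. Assume $s=\|u\|_a\ge t=\|v\|_a$, and write
$$B(u)-B(v)=F_N(s)\big[b(u,u-v)+b(u-v,v)\big]+\big(F_N(s)-F_N(t)\big)b(v,v).$$
Now use $F_N(s)(s+t)\le2N$ and $|F_N(s)-F_N(t)|\,t^2\le N(s-t)\le N\|u-v\|_a$. The second bound follows from $|F_N'(z)|\le N/z^2$.

(ii) For a scalar function $f$, let $\tilde f$ have Fourier coefficients $(1+|k|)^\gamma|\hat f(k)|$. Since $1+|k+l|\le(1+|k|)(1+|l|)$,
$$\|fh\|_{H^\gamma}\le C\|\tilde f\tilde h\|_{L^2}\le C\|f\|_{H^r}\|h\|_{H^{\Lambda-1}}.$$
The last step is Hölder's inequality and Sobolev embedding, because $r-\gamma$ and $\Lambda-1-\gamma$ are below $\frac32$ and have sum at least $\frac32$. Thus $\|g\cdot\nabla\phi\|_{H^\gamma}\le C\|g\|_r\|\phi\|_\Lambda$, and (ii) follows by duality. ∎

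**Proof of Theorem 1(a).** The operators $G_j$ are skew-symmetric, and $|e_j|\le\sqrt2$. Hence, uniformly in $\theta$,
$$\sum_j\|G_jy\|^2\le C\|y\|_1^2,\qquad \|Sy\|_{-1}\le C\|y\|_1,\qquad 2\langle Sy,y\rangle+\sum_j\|G_jy\|^2=0. \tag{5}$$
Consider the linear equation
$$dy=(-Ay+Sy+F)\,dt+\sum_jG_jy\,d\beta^j,\qquad y(0)=x, \tag{6}$$
where $F$ is progressive with paths in $L^2(0,T;H^{-\Lambda})$. In the energy formula the noise terms cancel. So every solution satisfies, pathwise,
$$\tfrac d{dt}\|y\|^2+2\|y\|_\Lambda^2=2\langle F,y\rangle\le\|y\|_\Lambda^2+\|F\|_{-\Lambda}^2. \tag{7}$$

Let $\mathbb V$ be the Hilbert space of progressive elements of $L^2(\Omega\times[0,T];H^\Lambda)$. If $\mathbb E\int_0^T\|F\|_{-\Lambda}^2dt<\infty$, then (6) has a solution in $\mathbb V$. Indeed, its Galerkin approximations are linear SDEs. They satisfy the inequality in (7), because $\|P_mG_jy\|\le\|G_jy\|$, so they are bounded in $\mathbb V$. The integrated equation is affine and continuous from $\mathbb V$ to $L^2(\Omega\times[0,T];H^{-\Lambda})$, so any weak limit point has a version solving (6). This solution is unique by (7).

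By Lemma 3(i) and (4), there is $\mu>0$ such that
$$\|B(u)-B(v)\|_{-\Lambda}^2\le\tfrac12\big(\|u-v\|_\Lambda^2+\mu\|u-v\|^2\big). \tag{8}$$
Put $[y]^2=\int_0^Te^{-\mu t}(\|y\|_\Lambda^2+\mu\|y\|^2)\,dt$. Suppose $y_i$ solves (6) with $F=-B(u_i)$, for $i=1,2$. Apply (7) to $y_1-y_2$, multiply by $e^{-\mu t}$ and integrate. This gives
$$[y_1-y_2]^2\le\tfrac12[u_1-u_2]^2\quad\text{a.s.}$$
Taking $y_i=u_i$ proves pathwise uniqueness for (1). Taking expectations shows that $u\mapsto y$ is a contraction of $\mathbb V$ in an equivalent norm, and its fixed point solves (1). The energy identity follows from (7) and $\langle B(u),u\rangle=0$. ∎

## 3. The stability inequality

The definition of $\mathcal Y$ gives the tail bound
$$\|Q_Ku\|_{\mathcal X}\le CK^{-\alpha}\qquad(u\in\mathcal Y,\ K\ge1). \tag{9}$$
So convergence in $\mathcal Y$ is the same as uniform convergence in time of each Fourier coefficient. In particular, neither $\mathcal Y$ nor its topology depends on $\gamma$.

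In this section we assume
$$M=0\qquad\text{or}\qquad 2\gamma\le\Lambda+r-\tfrac52. \tag{H}$$
The first case means $g=0$ and serves for the scaling limit. When $\Lambda+r>\frac52$, the second case can be arranged by decreasing $\gamma$.

For any path $u\in\mathcal Y$, define
$$\Phi_gu(t)=u(t)+\int_0^t\big(\bar Au+B(u)-b(g,u)\big)\,ds.$$
Thus $v$ solves (2) exactly when $\Phi_gv\equiv x$.

**Lemma 4.** Assume (H). For all $u,v\in\mathcal Y$, $g\in\mathcal C_M$ and $K\ge1$,
$$\|u-v\|_{\mathcal X}\le CK^{-\alpha}+CK^\Lambda\sup_{t\le T}\|P_K(\Phi_gu-\Phi_gv)(t)\|.$$

*Proof.* Let $\rho=P_K(\Phi_gu-\Phi_gv)$. Split $u-v=w+h$, where
$$w=P_K(u-v)-\rho,\qquad h=Q_K(u-v)+\rho.$$
By the definition of $\Phi_g$, the path $w$ is absolutely continuous in the finite-dimensional space $P_KH$. It satisfies $w(0)=0$ and
$$w'=-\bar A(w+\rho)-P_K\big(B(u)-B(v)\big)+P_Kb(g,w+h).$$
Pair this equation with $w$. The term $\langle b(g,w),w\rangle$ vanishes, so Lemma 3 gives
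$$\tfrac12\tfrac d{dt}\|w\|^2+\|w\|_\Lambda^2\le C\|w\|_\Lambda\big(\|\rho\|_\Lambda+\|w\|_a+\|h\|_a+\|g\|_r\|h\|_{-\gamma}\big).$$
By Young's inequality and (4),
$$\tfrac d{dt}\|w\|^2+\|w\|_\Lambda^2\le C\big(\|w\|^2+\|\rho\|_\Lambda^2+\|h\|_a^2+\|g\|_r^2\|h\|_{-\gamma}^2\big).$$
Grönwall's lemma yields $\|w\|_{\mathcal X}\le C(\sup_t\|\rho\|_\Lambda+\|h\|_{\mathcal X})$. Finally, $\|h\|_{\mathcal X}\le CK^{-\alpha}+C\sup_t\|\rho\|_\Lambda$ by (9), and $\|\rho\|_\Lambda\le CK^\Lambda\|\rho\|$. ∎

**Corollary 5.** Assume (H). For $(x,g)\in D\times\mathcal C_M$, equation (2) has a unique solution $v^{x,g}$. The map $(x,g)\mapsto v^{x,g}$ is continuous from $D\times\mathcal C_M$ to $\mathcal Y$.

*Proof.* *Uniqueness.* Solutions are weakly continuous in $H$, so any two of them lie in $\mathcal Y$ once $L$ is large enough. Let $K\to\infty$ in Lemma 4.

*Existence.* Let $v_m$ solve the Galerkin ODE in $P_mH$ with initial value $P_mx$. Its energy identity shows that it is global and lies in $\mathcal Y$. For $m\ge K$ we have $P_K\Phi_gv_m=P_Kx$. Lemma 4 with $K=m$ therefore gives $\|v_m-v_{m'}\|_{\mathcal X}\le Cm^{-\alpha}$ for $m'\ge m$. The limit solves (2), because each $P_K\Phi_g$ is continuous from $\mathcal Y$ to $C([0,T];H)$.

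*Continuity.* Let $(x_m,g_m)\to(x,g)$ weakly, and put $v=v^{x,g}$. Then
$$\big\langle(\Phi_{g_m}v^{x_m,g_m}-\Phi_{g_m}v)(t),e_j\big\rangle=\langle x_m-x,e_j\rangle-\int_0^t\langle v,(g_m-g)\cdot\nabla e_j\rangle\,ds.$$
For fixed $j$, this tends to zero at each $t$. The convergence is uniform in $t$, since these functions are uniformly $\frac12$-Hölder. In Lemma 4, let $m\to\infty$ and then $K\to\infty$. ∎

## 4. The scaling limit

**Lemma 6.** The operator $S_n$ is a Fourier multiplier, and $\|(S_n-\kappa\Delta)\phi\|\le C\varepsilon_n^{1/3}\|\phi\|_3$.

*Proof.* Let $\Pi_k$ be the orthogonal projection of $\mathbb R^3$ onto $k^\perp$, with $\Pi_0=0$. Fix $l\ne0$ and a unit vector $\zeta\perp l$. Expand the $e_j$ in exponentials, and use $q_{k,i}\cdot k=0$ and $\sum_i(q_{k,i}\cdot l)^2=|\Pi_kl|^2$. This gives
$$S_n(\zeta e^{2\pi\mathrm i l\cdot\xi})=-6\pi^2\nu\Big(\sum_k\theta_k^2\,|\Pi_kl|^2\,\Pi_l\Pi_{k-l}\zeta\Big)e^{2\pi\mathrm i l\cdot\xi}. \tag{10}$$
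The term $k=l$ vanishes. For the other terms, $|\Pi_{k-l}-\Pi_k|\le C|l|/|k|$. So the bracket equals
$$|l|^2\sum_k\theta_k^2\varphi(k/|k|)+O(|l|^3\eta_n),$$
where
$$\varphi(\omega)=\frac{|\Pi_\omega l|^2}{|l|^2}\,\Pi_l\Pi_\omega\zeta,\qquad\eta_n=\sum_k\frac{\theta_k^2}{|k|}.$$

Choose axes with $\zeta$ first and $l$ third. Then $\varphi(\omega)=(1-\omega_3^2)(1-\omega_1^2,-\omega_1\omega_2,0)$. Its mean over the unit sphere is $(1-\frac13-\frac13+\frac1{15})\zeta=\frac25\zeta$. Therefore
$$\psi(y)=|y|^{-2r}\big(\varphi(y/|y|)-\tfrac25\zeta\big)$$
has integral zero over the ball $|y|\le n$.

On the unit cube centred at $k\ne0$, we have $\psi=\psi(k)+O(|k|^{-2r-1})$. The union of the cubes with $1\le|k|\le n$ differs from the ball by the central cube and part of a boundary shell of bounded width. These contribute $O(1)$ and $O(n^{2-2r})$ to the integral, and both are $O(\sum_{1\le|k|\le n}|k|^{-2r-1})$. Hence
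$$\Big|\sum_k\theta_k^2\varphi(k/|k|)-\tfrac25\zeta\Big|=\varepsilon_n\Big|\sum_{1\le|k|\le n}\psi(k)\Big|\le C\eta_n,$$
uniformly in $l$ and $\zeta$.

Since $6\pi^2\nu\cdot\frac25=4\pi^2\kappa$, the symbol of $S_n-\kappa\Delta$ is $O(|l|^3\eta_n)$. Splitting the sum that defines $\eta_n$ at $|k|=R$ gives $\eta_n\le C\varepsilon_nR^2+R^{-1}$. Take $R=\varepsilon_n^{-1/3}$. ∎

We treat the scaling limit and its controlled version together. For Theorem 1(b), only $g=0$ is needed.

Let $\beta=(\beta^j)_{|k_j|\le n}$. Part (a), applied in the filtration of $\beta$, shows that $u^{n,x}=\Gamma_{n,x}(\beta)$ for a Borel map $\Gamma_{n,x}$ with values in $\mathcal Y$. An *$n$-control* is a $P_nH$-valued process $g$, progressive for this filtration, with $\mathbb E\,c(g)<\infty$. Define
$$h^j=\frac{\langle g,e_j\rangle}{\sqrt{3\nu}\,\theta_{k_j}},\qquad u^{n,x,g}=\Gamma_{n,x}\Big(\beta+\int_0^\cdot h\,dt\Big).$$
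Then $\sum_jh^jG_j=b(g,\cdot)$ and $\frac12\int_0^T|h|^2dt=c(g)/\varepsilon_n$. If $c(g)\le M$ a.s., Girsanov's theorem shows that $u=u^{n,x,g}$ solves (1) with the extra drift $b(g,u)$. Equivalently,
$$\Phi_gu-x=\int_0^\cdot(S_n-\kappa\Delta)u\,ds+\sum_j\int_0^\cdot G_ju\,d\beta^j. \tag{11}$$

**Proposition 7.** Let $x\in D$, let $g$ be an $n$-control with $c(g)\le M$ a.s., and put $u=u^{n,x,g}$. Then
$$\mathbb E\sup_{t\le T}\|P_K(\Phi_gu-x)\|^2\le CK^4\varepsilon_n^{2/3}. \tag{12}$$
If (H) holds, then $\mathbb E\|u-v^{x,g}\|_{\mathcal X}^2\le C\varepsilon_n^\sigma$.

*Proof.* Lemma 6 gives $\|P_K(S_n-\kappa\Delta)u\|\le C\varepsilon_n^{1/3}K^2\|u\|_1$. Since $\theta_k^2\le\varepsilon_n$, Bessel's inequality in the index $j$ gives
$$\sum_j\|P_KG_ju\|^2\le3\nu\varepsilon_n\sum_{|k_i|\le K}\sum_j\langle e_j\cdot\nabla u,e_i\rangle^2\le C\varepsilon_nK^3\|u\|_1^2.$$
Now (12) follows from (11), Doob's inequality and $u\in\mathcal Y$.

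Under (H), apply Lemma 4 pathwise:
$$\mathbb E\|u-v^{x,g}\|_{\mathcal X}^2\le C\big(K^{-2\alpha}+K^{2\Lambda+4}\varepsilon_n^{2/3}\big).$$
Choose $K$ to make the two terms equal. ∎

**Proof of Theorem 1(b).** Take $M=0$ in Corollary 5 and Proposition 7. This gives the unique solution and the rate. If $x_n\rightharpoonup x$, choose $L\ge\sup_n\|x_n\|$. Then $v^{x_n,0}\to v^{x,0}$ in $\mathcal X$ by Corollary 5, so $u^{n,x_n}\to v^{x,0}$ in mean square. All other moments converge because $\mathcal Y$ is bounded in $\mathcal X$. ∎

## 5. Large deviations for $\Lambda+r>\frac52$

The argument uses three facts, each valid for every $M$.

- **(F1)** $\mathbb E\|u^{n,x,g}-v^{x,g}\|_{\mathcal X}^2\to0$, uniformly over $x\in D$ and $n$-controls with $c(g)\le M$ a.s.
- **(F2)** The solutions $v\in\mathcal Y$ of (2) with $(x,g)\in D\times\mathcal C_M$ lie in a compact subset of $\mathcal Y$.
- **(F3)** The map $(x,g)\mapsto v^{x,g}$ is continuous from $D\times\mathcal C_M$ to $\mathcal Y$.

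For $\Lambda+r>\frac52$, (F1) is Proposition 7 and (F3) is Corollary 5. Fact (F2) follows from (F3).

Fix a continuous $f:\mathcal Y\to\mathbb R$ with $|f|\le m$, and put
$$V_n(x)=-\varepsilon_n\log\mathbb E\,e^{-f(u^{n,x})/\varepsilon_n},\qquad J_n(x)=\inf_{g=P_ng}\big[c(g)+f(v^{x,g})\big].$$
The infimum is over deterministic $g$. Comparison with $g=0$ shows that it may be restricted to $c(g)\le2m$.

**Step 1.** We show that (F1) and (F2) imply
$$\sup_{x\in D}|V_n(x)-J_n(x)|\to0. \tag{13}$$
By the Boué–Dupuis formula,
$$V_n(x)=\inf_{n\text{-controls }g}\mathbb E\big[c(g)+f(u^{n,x,g})\big].$$
Only controls with $\mathbb E\,c(g)\le2m$ matter. Fix $M>2m$, and switch such a control off when its accumulated cost reaches $M$. This does not increase the cost. It changes $u^{n,x,g}$ only on the event $\{c(g)>M\}$, which has probability at most $2m/M$. So imposing $c(g)\le M$ a.s. changes the infimum by at most $4m^2/M$.

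By (F2) and the continuity of $f$, for each $\eta>0$ there is $\eta'>0$ such that $\|u-v^{x,g}\|_{\mathcal X}<\eta'$ implies $|f(u)-f(v^{x,g})|<\eta$, uniformly in $x$ and $g$. By (F1) and Chebyshev's inequality, we may therefore replace $f(u^{n,x,g})$ by $f(v^{x,g})$, with an error that tends to zero uniformly.

The resulting infimum equals $J_n(x)$. Indeed, the random variable $c(g)+f(v^{x,g})$ is at least $J_n(x)$, and deterministic controls are allowed. Letting $n\to\infty$ and then $M\to\infty$ proves (13).

**Step 2.** Let
$$J(x)=\inf_g\big[c(g)+f(v^{x,g})\big]=\inf_{\mathcal Y}(f+I_x).$$
Since $c(P_ng)\le c(g)$,
$$0\le J_n(x)-J(x)\le\sup_{(x',g)\in D\times\mathcal C_{2m}}\big|f(v^{x',P_ng})-f(v^{x',g})\big|.$$
If $g_n\rightharpoonup g$, then also $P_ng_n\rightharpoonup g$. So (F3) and the compactness of $D\times\mathcal C_{2m}$ show that the right side tends to zero. Together with (13), this proves (3).

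By (F3) and weak compactness, the infimum defining $I_x$ is attained whenever it is finite. Hence $\bigcup_{x\in D'}\{I_x\le M\}$ is the continuous image of $D'\times\mathcal C_M$, and is compact.

Finally, $(x,g)\mapsto f(v^{x,g})$ is uniformly continuous on $D\times\mathcal C_{2m}$, so $J$ is continuous on $D$. Thus $x_n\to x$ implies $V_n(x_n)\to J(x)$, and the Laplace principle gives the LDP for $u^{n,x_n}$. ∎

This completes the proof of the three theorems in the range established in [12].

## 6. The remaining parameters

Now let $\Lambda\in(1,2)$ and $r\in(0,\frac32)$ be arbitrary. If $g=P_ng$, then $g\in L^2(0,T;H^{r'})$ for some $r'\in(\frac52-\Lambda,\frac32)$. So Corollary 5 still provides a unique solution $v^{x,g}\in\mathcal Y$. When $g$ is an $n$-control, this solution is adapted, being the limit of its Galerkin approximations.

**Lemma 8.** Let $v_m\in\mathcal Y$ solve (2) with data $(x_m,g_m)\to(x,g)$ in $D\times\mathcal C_M$. Then a subsequence converges in $\mathcal Y$ to a solution with data $(x,g)$. In particular, (F2) holds.

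*Proof.* For each $j$, the equation bounds $\frac d{dt}\langle v_m,e_j\rangle$ in $L^2(0,T)$. By Arzelà–Ascoli and (9), a subsequence converges in $\mathcal Y$. The term $B(v_m)$ passes to the limit by Lemma 3(i). So does $\int_0^t\langle v_m,g_m\cdot\nabla e_j\rangle\,ds$, because $v_m$ converges strongly and $g_m$ weakly in $L^2(0,T;H)$. ∎

**Lemma 9.** (F1) holds.

*Proof.* Write $u=u^{n,x,g}$ and $v=v^{x,g}$, and fix $K$. All limits below are uniform in $x$ and $g$. We first remove the noise generated by the low modes of $u$. Set
$$z(t)=\sum_j\int_0^te^{-(t-\tau)A}G_jP_Ku(\tau)\,d\beta^j_\tau .$$
We claim that
$$\mathbb E\int_0^T\|\nabla z\|_{L^\infty}^2\,dt\to0\qquad(n\to\infty). \tag{14}$$

Choose $s\in(1,\Lambda)$ and $p>3/(s-1)$, so that $\|\nabla z\|_{L^\infty}\le C\|(-\Delta)^{s/2}z\|_{L^p}$. The field $G_jP_Ku$ has at most $C_K$ nonzero Fourier coefficients, each of size at most $C_K\theta_{k_j}$. Their frequencies are nonzero and within distance $K$ of $\pm k_j$, so their lengths are within a factor $1+K$ of $|k_j|$. Hence, at every point $\xi$,
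$$\big|(-\Delta)^{s/2}e^{-(t-\tau)A}G_jP_Ku\big|\le C_K\theta_{k_j}|k_j|^s\,e^{-(t-\tau)|k_j|^{2\Lambda}/C_K}.$$
The Burkholder–Davis–Gundy inequality at fixed $(t,\xi)$ gives
$$\mathbb E\big|(-\Delta)^{s/2}z(t,\xi)\big|^p\le C_K\Big(\sum_k\theta_k^2|k|^{2s-2\Lambda}\Big)^{p/2}.$$
The sum tends to zero, because $s<\Lambda$, $\sum_k\theta_k^2=1$ and $\theta_k^2\le\varepsilon_n$. Integrating in $(t,\xi)$ proves (14).

Next, $w=u-v-z$ satisfies $w(0)=0$ and
$$dw=\big(-Aw+F+b(g,w+z)\big)dt+\sum_jG_jQ_Ku\,d\beta^j,$$
where $F=\kappa\Delta(u-v)-B(u)+B(v)+(S_n-\kappa\Delta)u$. Use Lemma 3(i) for $B$, Lemma 6 for $P_Ku$, and (5) for $Q_Ku$. This gives
$$\|F\|_{-1}\le C\big(\|w\|_1+\|z\|_1+\|Q_Ku\|_1\big)+C_K\varepsilon_n^{1/3}.$$
Also, $|\langle b(g,w+z),w\rangle|=|\langle b(g,z),w\rangle|\le\|g\|\,\|\nabla z\|_{L^\infty}\|w\|$.

The energy formula applies because $g$ has finitely many modes. With (5), Young's inequality, and (4) for the $H^1$ norm, it yields
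$$d\|w\|^2+\|w\|_\Lambda^2dt\le C\Big[(1+\|g\|^2)\|w\|^2+\|\nabla z\|_{L^\infty}^2+\|Q_Ku\|_1^2+C_K\varepsilon_n^{2/3}\Big]dt+d\mathcal M,$$
where $\mathcal M$ is a local martingale. Multiply by $\exp(-C\int_0^t(1+\|g\|^2)\,d\tau)$, which is bounded below by a positive constant. Localize and take expectations. Since $\int_0^T\|Q_Ku\|_1^2dt\le CK^{2-2\Lambda}$, we obtain from (14)
$$\limsup_{n\to\infty}\ \sup_{x,g}\ \mathbb E\int_0^T\|u-v\|_1^2\,dt\le CK^{2-2\Lambda}.$$
As $K$ is arbitrary and $\Lambda>1$, the left side is zero.

Finally, the definition of $\Phi_g$ and (9) give
$$\|u-v\|_{\mathcal X}\le CK^{-\alpha}+C_K\Big(\sup_t\|P_K(\Phi_gu-x)\|+\|u-v\|_{L^2(0,T;H^1)}\Big).$$
Estimate (12) did not require (H). Taking second moments, and letting $n\to\infty$ and then $K\to\infty$, proves (F1). ∎

**End of the proof of Theorem 1(c).** Lemma 8, applied to $v^{x,P_mg}$, shows that (2) always has a solution. If solutions are unique, Lemma 8 also gives (F3). Then (F1)–(F3) all hold, and Section 5 applies unchanged.

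It remains to check uniqueness when $\Lambda+r=\frac52$. Let $w$ be the difference of two solutions. Lemma 3(ii) with $\gamma=0$ gives $b(g,w)\in L^2(0,T;H^{-\Lambda})$ and, by density, $\langle b(g,w),w\rangle=0$. The energy formula and (8) give $\frac d{dt}\|w\|^2\le\mu\|w\|^2$, so $w=0$. ∎

**Proof of Theorem 2.** Lemmas 8 and 9 give (F1) and (F2), so (13) holds. Moreover,
$$J_n(x)\downarrow\inf(f+I_x^\circ)=\inf(f+\bar I_x).$$
The equality holds because $\inf(f+I_x^\circ)-f$ is a continuous minorant of $I_x^\circ$, and hence of $\bar I_x$. The set $\{\bar I_x\le M\}$ is closed and lies in the closure of $\{I_x^\circ\le M+1\}$, so it is compact by (F2). The Laplace principle gives the LDP. ∎
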